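\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Ran}{\R_{\rm an,exp}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Local zeta functions on the slit plane]
{Holomorphy of local zeta functions on the slit plane in log-exp-analytic cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
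The local zeta function of a real analytic function is meromorphic on the
complex plane, and its poles are real. A flat term such as $e^{-1/x^2}$ can
destroy meromorphy. We show that the singularities nevertheless stay on the
real axis. In every dimension, if the function and the amplitude are
log-exp-analytic, that is, definable in $\Ran$, then the local zeta function
continues holomorphically to the plane slit along the negative real axis.
No smoothness, finite type or nondegeneracy condition is needed. As a
consequence, sublevel set integrals and oscillatory integrals are given to all
polynomial orders by loop integrals around the slit. The result is optimal.
For an explicit flat perturbation of $y^2$, both banks of the slit are natural
boundaries, and for general smooth amplitudes nonreal poles occur.
\end{abstract}

\section{Introduction}

This paper is concerned with the \emph{local zeta functions}
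\begin{equation}\label{eq:Z}
Z_f(\varphi)(s)=\int_{\{f\neq0\}}|f(x)|^s\varphi(x)\,dx .
\end{equation}
Here $f$ and $\varphi$ are real-valued measurable functions on $\R^n$,
$\varphi$ has compact support, and both are bounded on that support. The
integral is holomorphic for $\re s>0$. Our aim is to continue it as far as
possible when $f$ contains flat terms.

For real analytic $f$ and smooth $\varphi$, the theorem of Bernstein--Gel'fand
\cite{BeG69} and Atiyah \cite{Ati70} says two things about the singularities
of $Z_f(\varphi)$: they are poles, and they lie on the negative real axis.
Kamimoto and Nose \cite{KaN19} found that the first statement fails for
\begin{equation}\label{eq:model}
f(x,y)=x^ay^b+x^ay^{b-q}e^{-1/|x|^p},
\end{equation}
where $0\le a<b$ are integers, $q$ is even, $2\le q\le b$ and $p>0$.
Since then, work in several variables has concentrated on finding half-planes
in which meromorphy survives \cite{KaN20,Kam24,Nos22}.

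We prove that the second statement survives in full for all functions that can
be described by means of analytic functions, exponentials and logarithms. These
are the functions definable in the o-minimal structure $\Ran$; we call them
\emph{definable} (see the Appendix). They include \eqref{eq:model}, flat
functions such as $\exp(-\exp(1/|x|))$, the usual cut-off functions, and
everything obtained from these by algebraic operations, composition, taking
inverse functions and taking suprema. For definable $f$ and $\varphi$ in any
number of variables, $Z_f(\varphi)$ turns out to be holomorphic on
$\C\setminus(-\infty,0]$.

The proof does not resolve the singularities of $f$. We view
$Z_f(\varphi)(s)/s$ as the Laplace transform of
$V(t)=\int_{|f|\ge e^{-t}}\varphi\,dx$ and show that, up to $O(e^{-Nt})$, the
function $V$ is holomorphic in a sector of any opening less than $\pi$. There
are three steps. First, exponentials $e^h$ with $|h|$ much larger than $t$ can
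be eliminated at this precision. Second, with respect to one variable, the
remaining functions can be built from a single coordinate without
cancellation. Third, these coordinates give finitely many charts of the domain
of integration which move holomorphically with $t$.

Section~2 reviews earlier work, and Section~3 states the results. Sections~4--6
contain the proof of the continuation theorem. Section~7 treats oscillatory
integrals and Section~8 optimality. The facts quoted from o-minimal geometry
are collected in the Appendix.

\medskip
{\it Notation and symbols.}
\begin{itemize}
\item $L_0(t)=t$, $L_k=\log L_{k-1}$, $P_0=1$ and $P_k=L_1\cdots L_k$.
\item $\Sigma(\theta,T)=\{te^{i\vartheta}:t>T,\ |\vartheta|<\theta\}$.
\item ``Subanalytic'' always means globally subanalytic.
\item The letters $A$ and $C$ denote positive real constants, which may change
from line to line.
\end{itemize}

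\section{Known results and description of the problems}

\subsection{Continuation to half-planes}
Put
\[
c_0(f,\varphi)=\sup\Big\{c\ge0:\int_{\{f\ne0\}}|f|^{-c}|\varphi|\,dx<\infty\Big\}.
\]
Then \eqref{eq:Z} is holomorphic for $\re s>-c_0(f,\varphi)$. For a nonflat
smooth function of two variables, Greenblatt \cite{Gre06} computed the local
integrability index from the Newton polygon. Kamimoto and Nose \cite{KaN20}
studied meromorphic continuation in the model case
\begin{equation}\label{eq:KN}
f(x,y)=u(x,y)x^ay^b+(\text{a flat function}),\qquad u(0,0)\neq0 .
\end{equation}
Kamimoto \cite{Kam24} extended their analysis to all nonflat smooth functions
of two variables. He obtained meromorphy for $\re s>-1/\mu_0(f)$, where
$\mu_0(f)$ is the largest multiplicity of a real branch of the Taylor series.
The examples in \cite{KaN19,Nos22} have a nonpolar singularity at the real
point of the boundary of this half-plane. For \eqref{eq:model} this point is
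$s=-1/b$.

\subsection{Continuation beyond half-planes}
These results leave open whether one can pass around the nonpolar singularity.
Regions other than half-planes are proposed for future study in \cite{KaN20},
and the following problem is posed by Kamimoto, Mizuno and Nose
\cite[Question~1.1]{KMN26}.

\begin{question}
For which $f$ and $\varphi$ does $Z_f(\varphi)$ continue holomorphically to the
plane slit along $(-\infty,-c_0(f,\varphi)]$?
\end{question}

They address the case $n=1$ by rotating a contour in the variable $-\log|f|$
(see Remark~\ref{rem:KMN}). A related problem is \cite[Question~4]{Nos22}.

\begin{question}
Are the nonpolar singularities isolated?
\end{question}

\subsection{Integrals of definable functions}
Parametric Mellin transforms of subanalytic functions, and of their real powers
and logarithms, are meromorphic by the work of Cluckers, Comte, Rolin and Servi
\cite{CCRS}. That class does not contain flat functions. Holomorphic
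continuation of definable germs of one variable was studied by Wilkie
\cite{Wil16} and by Kaiser and Speissegger \cite{KaS19}. Their results do not
apply to the function $V$ above, since $\Ran$ is not closed under integration
\cite{DMM97}.

We use several ideas from this subject. The chain of logarithms in
Lemma~\ref{lem:coord}, and the adjunction of exponentials there and in
Lemma~\ref{lem:approx}, follow van den Dries, Macintyre and Marker
\cite{DMM94}. The same chains underlie the preparation theorems in
\cite{LiR97,DrS02,Opr21,BCN26}. The induction in Proposition~\ref{prop:charts}
is patterned on the Yomdin--Gromov parametrization, as in \cite{PiW06}. What is
added here is control of the charts for complex values of the parameter,
uniformly up to their boundaries and in the full range of angles.

\section{Main results}

Our main theorem answers Question~1 for the whole definable class.

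\begin{theorem}\label{thm:main}
Let $n\ge1$, and let $f,\varphi$ in \eqref{eq:Z} be definable. Then
$Z_f(\varphi)$ continues holomorphically to
$\C\setminus(-\infty,-c_0(f,\varphi)]$.
\end{theorem}

Replacing $\varphi$ by $\varphi\,\mathbf 1_{\{\pm f>0\}}$, we get the same
conclusion for
\[
Z_\pm(s)=\int_{\{\pm f>0\}}|f|^s\varphi\,dx .
\]
Definability is needed only where the classical theory does not apply.

\begin{corollary}\label{cor:local}
Let $f$ be continuous and $\varphi$ smooth with compact support. Suppose that
each zero of $f$ in the support of $\varphi$ has a neighborhood on which either
\begin{enumerate}
\item[(a)] $f$ and $\varphi$ are definable, or
\item[(b)] $f$ is real analytic in some smooth coordinate system.
\end{enumerate}
Then the conclusion of Theorem~\ref{thm:main} holds.
\end{corollary}

\begin{remark}
The function \eqref{eq:model} satisfies (b) at every zero other than the
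origin, and $|f|\ge|x^ay^b|$. Hence its local zeta function is holomorphic on
$\C\setminus(-\infty,-1/b]$ for every $\varphi\in C_0^\infty$ that is real
analytic near the origin.
\end{remark}

Theorem~\ref{thm:main} follows from a general statement on integrals depending
on a parameter.

\begin{theorem}\label{thm:sector}
Let $g$ be a bounded definable function on $\R\times[0,1]^n$, and let
$V(t)=\int_{[0,1]^n}g(t,x)\,dx$. For every $\theta\in(0,\pi/2)$ and $N\in\N$
there are $T,A>0$ and a holomorphic function $\widetilde V$ on
$\Sigma(\theta,T)$ such that $|\widetilde V(t)|\le|t|^A$ there and
\[
V(t)=\widetilde V(t)+O(e^{-Nt})\qquad\text{as }t\to+\infty .
\]
\end{theorem}

The error term cannot be omitted, as $g=1/(1+e^{-t^2})$ shows.

In the analytic case the poles of $Z_\pm$ give the asymptotic expansion of the
oscillatory integral with phase $f$ (see \cite{AGV88}). In the definable case a
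loop integral takes the place of the sum of residues. Let $\mathcal L_N$ be the
polygonal path through $-N-i$, $\frac12-i$, $\frac12+i$, $-N+i$, in this order.

\begin{theorem}\label{thm:osc}
Let $f,\varphi$ be as in Theorem~\ref{thm:main}, and let $N\in\N$.
\begin{enumerate}
\item[(i)] As $r\to+0$,
\[
\int_{\{|f|\ge r\}}\varphi\,dx
=\frac1{2\pi i}\int_{\mathcal L_N}r^{-s}Z_f(\varphi)(s)\frac{ds}s+O(r^N).
\]
\item[(ii)] Suppose also that $f$ and $\varphi$ are smooth and that $f$ has no
nonzero critical value on the support of $\varphi$. Then, as $\tau\to+\infty$,
\[
\begin{split}
\int(e^{i\tau f}-1)\varphi\,dx
&=\frac1{2\pi i}\int_{\mathcal L_N}\Gamma(-s)\tau^s
\big(e^{-i\pi s/2}Z_+(s)+e^{i\pi s/2}Z_-(s)\big)ds\\
&\quad+O(\tau^{-N}).
\end{split}
\]
\end{enumerate}
\end{theorem}

Finally, the domain in Theorem~\ref{thm:main} cannot be enlarged, and the
hypothesis on the amplitude cannot be dropped. Both failures occur in the model
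case \eqref{eq:KN} with $(a,b)=(0,2)$.

\begin{theorem}\label{thm:opt}
\begin{enumerate}
\item[(i)] Let $w(x)=\log(1+1/|x|)$ and $f(x,y)=y^2+w(x)^{-2w(x)}$. Let
$\varphi\in C_0^\infty(\R^2)$ equal $1$ near the origin. Then $Z_f(\varphi)$ is
holomorphic on $\C\setminus(-\infty,-1/2]$. It has no meromorphic continuation
across any point of the slit, either from above or from below.
\item[(ii)] Let $f(x,y)=y^2+e^{-2/|x|}$, and let $\varphi\in C_0^\infty(\R^2)$
equal $x^{-2}e^{-1/|x|}\cos(1/x)$ near the origin. Then $Z_f(\varphi)$ has
poles at $s=-1\pm i/2$.
\end{enumerate}
\end{theorem}

Here the flat functions are extended by $0$ at $x=0$. Part (i) shows that the
answer to Question~2 is in general negative.

\begin{remark}\label{rem:KMN}
For $n=1$ and $f=e^{-1/|x|}$, the amplitude in (ii) gives poles at $-1\pm i$;
see \eqref{eq:cos}. Thus \cite[Theorem~1.2]{KMN26}, which is stated for all
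continuous amplitudes, needs a further hypothesis on the amplitude. (In the
approximation step of its proof, the polynomial depends on the order of the
derivative being estimated.) We do not use that theorem.
\end{remark}

\section{Auxiliary lemmas}

In Sections~4--6 we fix $\theta\in(0,\pi/2)$ and put $\theta_m=\theta+1/m$. We
also fix an integer $m_0\ge3$ with $\theta_{m_0}<\pi/2$. The letters $m,m'$
denote integers $\ge m_0$.

\subsection{Regular families}
A \emph{family} is a real-valued function $a(t,\lambda)$, where $t>T$ and
$\lambda$ ranges over an arbitrary set. We increase $T$ whenever convenient,
always independently of $\lambda$.

Suppose that every $a(\cdot,\lambda)$ extends to a holomorphic function without
zeros on $\Sigma(\theta,T)$. For real $t>T$ and $|\vartheta|<\theta$ we write
\[
a=a(t,\lambda),\quad a^*=a(te^{i\vartheta},\lambda),\quad
\ell(a)=\log|a|,\quad\Delta(a)=\log(a^*/a).
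\]
The last logarithm is continuous in $\vartheta$ and vanishes at $\vartheta=0$.
All estimates below are for large $t$ and are uniform in $\lambda$ and
$\vartheta$.

\begin{definition}
Such a family is \emph{$m$-regular} if the following hold for some $C$.
\begin{enumerate}
\item[(R1)] If $1\le k\le m$ and $|\ell(a)|\le mL_k$, then
\[
|\Delta(a)|\le\theta_m\frac{\max\{|\ell(a)|,L_k\}}{P_k}.
\]
\item[(R2)] If $|\ell(a)|\ge L_1$, then $C^{-1}\le\log|a^*|/\ell(a)\le C$.
\end{enumerate}
The zero family is also called $m$-regular.
\end{definition}

An $(m+1)$-regular family is $m$-regular, and real constants are $m$-regular
for all $m$. When $|\ell(a)|\le mL_1$, condition (R1) with $k=1$ bounds
$\Delta(a)$, so (R2) is automatic in this range.

\begin{lemma}\label{lem:basic}
Let $a$ be $m$-regular, and let $A>0$.
\begin{enumerate}
\item[(i)] If $|a|\le t^A$, then $|a^*|\le t^{A'}$ for some $A'$.
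\item[(ii)] At all points where $|a|\le A$, we have $a^*-a=O(1/P_{m-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use (R1) with $k=1$ when $|\ell(a)|\le L_1$, and (R2) otherwise.

For (ii) there are three cases. If $|\ell(a)|\le2L_m$, then
$|\Delta(a)|\le2\theta_m/P_{m-1}$. If $2L_{k+1}<|\ell(a)|\le2L_k$ with
$1\le k<m$, then $|a|\le L_k^{-2}$ and $|\Delta(a)|\le2\theta_m/P_{k-1}$. Hence
$a^*-a=O(1/(L_kP_k))$, and $L_kP_k\ge P_{m-1}$. If $|\ell(a)|>2L_1$, then
$|a|\le t^{-2}$, and $|a^*|\le t^{-2/C}$ by (R2).
\end{proof}

\subsection{Operations without cancellation}
Sums and products of regular families need not be regular, because cancellation
may occur in $a+b$ or in $\ell(a)+\ell(b)$. The following operations avoid
this.

\begin{lemma}\label{lem:ops}
For each $m$ there is $\delta>0$ with the following property. If
$a,b,a_1,\dots,a_r$ are $(m+1)$-regular, then these families are $m$-regular:
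\begin{enumerate}
\item[(1)] $ab$, if $A^{-1}\le|b|\le A$;
\item[(2)] $U(a_1,\dots,a_r)$, if $(a_1,\dots,a_r)$ stays in a compact set
near which $U$ is real analytic and has no zeros;
\item[(3)] $e^a$, if $|a|\le At$;
\item[(4)] $a+b$, if $1\le|b|\le\delta|a|$ and $|a|\le t^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right side of (R1) is at least $\theta_m/P_{m-1}$. An error $O(1/P_m)$ is
therefore absorbed in passing from $\theta_{m+1}$ to $\theta_m$. So is a change
of $\ell$ by $O(1)$.

(1) We have $\ell(ab)=\ell(a)+O(1)$, and $\Delta(b)=O(1/P_m)$ by
Lemma~\ref{lem:basic}(ii). This gives (R1). Condition (R2) is inherited from
$a$ when $|\ell(ab)|\ge2L_1$, and is automatic otherwise.

(2) Since $a_j^*-a_j=O(1/P_m)$, the composition extends holomorphically without
zeros. It satisfies $\ell=O(1)$ and $\Delta=O(1/P_m)$.

(3) Here $\ell(e^a)=a$ and $\Delta(e^a)=a^*-a$. Let $1\le k\le m$ and
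$|a|\le mL_k$. If $|a|\le1$, then $a^*-a=O(1/P_m)$. If $|a|\ge1$, then
$0\le\ell(a)\le L_{k+1}+O(1)$, and (R1) for $a$ with index $k+1$ gives
\[
|\Delta(a)|\le(\theta_{m+1}+o(1))/P_k .
\]
This tends to $0$, so $|a^*-a|\le\theta_m|a|/P_k$. Thus (R1) holds.

Next let $L_1\le|a|\le At$. Condition (R1) for $a$ with $k=1$ gives
$|\Delta(a)|\le\theta_m<\pi/2$. Hence
\[
e^{-\theta_m}\cos\theta_m\le\re(a^*/a)\le e^{\theta_m},
\]
which is (R2) for $e^a$.

(4) By (R1) with $k=1$, both $|\Delta(a)|$ and $|\Delta(b)|$ are less than
$\pi$. We have $(1+b/a)^*=1+(b/a)e^{\Delta(b)-\Delta(a)}$. For small $\delta$
this does not vanish, and
\[
|\Delta(a+b)-\Delta(a)|\le C_0\delta\,(|\Delta(a)|+|\Delta(b)|)
\]
with an absolute constant $C_0$. Also
$0\le\ell(b)\le\ell(a)=\ell(a+b)+O(1)$. So (R1) holds as soon as
$(1+2C_0\delta)\theta_{m+1}<\theta_m$. Condition (R2) is automatic, since
$|\ell(a+b)|\le3L_1$.
\end{proof}

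\subsection{Two sources of regular families}

\begin{lemma}\label{lem:logs}
Each $L_M$ is $m$-regular for every $m$.
\end{lemma}

\begin{proof}
We have $\Delta(L_0)=i\vartheta$ and
$\Delta(L_{M+1})=\log(1+\Delta(L_M)/L_{M+1})$. By induction,
$\Delta(L_M)=i\vartheta(1+o(1))/P_M$. The hypothesis $L_{M+1}\le mL_k$ of (R1)
forces $k\le M+1$, and then the right side of (R1) is at least $\theta_m/P_M$.
Condition (R2) is automatic.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $a_0,a_1\ge1$ be $m$-regular. Suppose that, for each $(t,\lambda)$, none of
the numbers $L_k$, $mL_k$ $(1\le k\le m)$ lies in the closed interval with
endpoints $\log a_0$ and $\log a_1$. Then $a_0^{1-\mu}a_1^\mu$, with the
additional parameter $\mu\in(0,1)$, is $m$-regular.
\end{lemma}

\begin{proof}
Define the extension by means of holomorphic logarithms of $a_0$ and $a_1$.
Then $\ell$, $\Delta$ and the logarithm of the modulus of the extension are
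affine in $\mu$. Each hypothesis in (R1) or (R2) holds either for all
$\mu\in[0,1]$ or for none, and $\max\{\ell,L_k\}$ is affine in $\mu$. The
inequalities follow by taking convex combinations.
\end{proof}

\section{Properties of definable functions}

\subsection{An infinitely large parameter}
We work in the elementary extension $R$ of $\Ran$ described in Appendix~A.3,
and fix $\omega\in R$ larger than every real number. It plays the role of $t$.

For $a,b\in R$ we write $a\preceq b$ if $|a|\le C|b|$ for some real $C$. We
write $a\asymp b$ if $a\preceq b\preceq a$, and $a\prec b$ if $b\preceq a$
fails. An element $a$ is called
\begin{itemize}
\item \emph{finite} if $a\preceq1$, and \emph{infinite} otherwise;
\item \emph{moderate} if $a\ne0$ and $\log|a|\preceq\omega$;
\item \emph{negligible} if $|a|<e^{-N\omega}$ for all $N\in\N$.
\end{itemize}

An \emph{an-field} is a subset of $R$ closed under all subanalytic functions.
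It is a real closed field containing $\R$. It contains $e^a$ and $\log|b|$
whenever it contains $a\preceq1$ and $b\asymp1$. We call it \emph{log-closed}
if it contains the logarithms of all its positive elements. The an-field
generated by $F$ and $y$ is denoted by $F\langle y\rangle$. A nonzero element
$y$ is \emph{new over $F$} if $y\not\asymp a$ for all $a\in F$.

An expression $U(h_1,\dots,h_r)$ is \emph{admissible} if the $h_j$ are finite
and $U$ is real analytic and nonzero at the real point infinitely close to
$(h_1,\dots,h_r)$. Its value is then $\asymp1$.

\begin{lemma}\label{lem:prep}
Let $F$ be an an-field and $y\notin F$. Every nonzero element of
$F\langle y\rangle$ has the form
\[
h_0\,U(h_1,\dots,h_r),\qquad h_j=b_j|y-c|^{q_j},
\]
where $b_j,c\in F$, $q_j\in\Q$ and $U(h_1,\dots,h_r)$ is admissible. If $y>0$
is new over $F$, one can take $c=0$.
\end{lemma}

\begin{proof}
The first assertion is (D2) in the Appendix, read in $R$. If $y$ is new and
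$c\ne0$, then $|y-c|$ equals $y(1-c/y)$ with $c/y\prec1$, or $|c|(1-y/c)$ with
$y/c\prec1$. Powers of the second factor can be absorbed into $U$.
\end{proof}

\subsection{Slow fields}
A \emph{slow field} is a log-closed an-field $K$ whose nonzero elements are
moderate and which contains $e^a$ for all $a\in K$ with $a\preceq\omega$. For
example, $\R$ is slow. The next lemma eliminates the faster exponentials.

\begin{lemma}\label{lem:approx}
Let $K$ be a slow field. If the value of a definable function at a tuple from
$K$ is finite, then it differs from an element of $K$ by a negligible element.
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the set of negligible elements, and $\mathcal O$ the ring
of elements that are moderate or negligible. By Zorn's lemma there is a maximal
log-closed an-field $F\supset K$ with $F\cap\mathcal O\subset K+\mathfrak n$.
By (D1) it suffices to show that $y=e^a\in F$ for every $a\in F$.

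Suppose first that $y/b$ is moderate for some positive $b\in F$. Then
$a-\log b\preceq\omega$, so $a-\log b=c+\nu$ with $c\in K$, $c\preceq\omega$
and $\nu\in F\cap\mathfrak n$. Hence $y=be^ce^\nu\in F$.

Otherwise, no element $by^q$ with $b\in F$ and $0\neq q\in\Q$ is moderate. In
particular $y$ is new over $F$, and such an element is negligible if it is
finite. Apply Lemma~\ref{lem:prep} and replace the arguments of $U$ with
$q_j\ne0$ by $0$. We find that every nonzero $h\in F\langle y\rangle$ has the
form
\[
h=by^q(1+\nu),\qquad b\in F,\quad q\in\Q,\quad
\nu\in F\langle y\rangle\cap\mathfrak n .
\]
Thus $\log|h|=\log|b|+qa+\log(1+\nu)$ lies in $F\langle y\rangle$. If
$h\in\mathcal O$, then either $q\ne0$ and $h\in\mathfrak n$, or $q=0$ and
$h\in(F\cap\mathcal O)+\mathfrak n$. So $F\langle y\rangle$ has the properties
required of $F$, which contradicts maximality.
\end{proof}

\subsection{Propagation of regularity}
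Fix a point $p=(\omega,\xi)\in R^{1+n}$. Let $\dcl(p)$ be the set of values at
$p$ of definable functions of $(t,x)$. Two such functions with the same value
at $p$ agree on a definable set containing $p$. We use the same letter for an
element of $\dcl(p)$ and for a function representing it.

A \emph{family of paths} in a definable set $B\subset\R^{1+n}$ is a map
$\gamma(t,\lambda)=(t,\Phi(t,\lambda))\in B$, defined for $t>T$ and $\lambda$
in an arbitrary set.

\begin{definition}
For $E\subset\dcl(p)$, let $[E]$ be the set of $a\in\dcl(p)$ with the following
property. For every $m$ there are $m'$, a finite set $E'\subset E$ and a
definable set $B\ni p$ such that, for every family of paths $\gamma$ in $B$,
\[
e\circ\gamma\text{ is $m'$-regular for all }e\in E'
\quad\Longrightarrow\quad a\circ\gamma\text{ is $m$-regular}.
\]
\end{definition}

Since $B$ may be shrunk, this does not depend on the representing functions.
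Clearly $\R\cup E\subset[E]$, and $E_1\subset[E]$ implies $[E_1]\subset[E]$.
An inequality that holds at $p$ holds on a definable set containing $p$.
Therefore Lemma~\ref{lem:ops} shows that $G=[E]$ has the following closure
properties, for $a,b,a_j\in G$.
\begin{enumerate}
\item[(G1)] $ab\in G$ if $b\asymp1$.
\item[(G2)] $U(a_1,\dots,a_r)\in G$ if this expression is admissible.
\item[(G3)] $e^a\in G$ if $a\preceq\omega$.
\item[(G4)] $a+b\in G$ if $1\prec b\prec a\preceq\omega$.
\end{enumerate}
These properties pass to unions of chains of such sets.

\subsection{Choice of a coordinate}

\begin{lemma}\label{lem:coord}
Let $K\subset\dcl(p)$ be a slow field. Let $y\in\dcl(p)$ satisfy
$y\preceq\omega$, and suppose that $y-c$ is moderate for every $c\in K$. Then
there is a slow field $K'\subset\dcl(p)$ containing $K$ and $y$ with the
following property.

For every finite set $S\subset K'$ there is a composition $\rho$ of logarithms
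and of affine maps with coefficients in $K$ such that $z=\rho(y)$ satisfies:
\begin{enumerate}
\item[(a)] $z\notin K$ and $1<z\preceq\omega$;
\item[(b)] $S\subset[K\cup\{z\}]$;
\item[(c)] $1/\rho'(y)$ is a finite product of elements of $[K\cup\{z\}]$,
each of which is $\preceq\omega$.
\end{enumerate}
If $K=\R$ and $y=\omega$, one can take $z=L_M(\omega)$ for some $M$.
\end{lemma}

\begin{proof}
\emph{Step 1. A chain of logarithms.}
Put $y_0=y$. Suppose that $y_j$ has been defined. If $y_j-c_j$ is new over $K$
for some $c_j\in K$, choose such a $c_j$, taking $c_j=0$ if $y_j$ itself is
new, and put
\[
z_j=|y_j-c_j|,\qquad y_{j+1}=\log z_j .
\]
If there is no such $c_j$, stop.

When $c_j\ne0$, the element $y_j$ is not new, and this forces
$z_j\prec c_j\asymp y_j$. In all cases $z_j\preceq y_j$. If $z_j$ is moderate,
then $y_{j+1}\preceq\omega$. Moreover $y_{j+1}-c$ is then infinite for every
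$c\in K$, since otherwise $c\preceq\omega$ and $z_j\asymp e^c\in K$. The
element $z_0$ is moderate by hypothesis. By induction, $y_j\notin K$, all $z_j$
are moderate, $y_j,z_j\preceq\omega$, and
\begin{equation}\label{eq:chain}
z_1\succ z_2\succ\cdots\succ1 .
\end{equation}

In Steps 2 and 3 we construct a chain of sets $[K\cup\{z\}]$, whose union we
call $G$, and a log-closed an-field $F$ with $K\subset F\subset G$ whose
nonzero elements are moderate.

\emph{Step 2. The construction does not stop.}
We have $\log z_j=c_{j+1}\pm z_{j+1}$, where $c_{j+1}=0$ or
$1\prec z_{j+1}\prec c_{j+1}\preceq\omega$. By (G1), (G4) and (G3),
$z_j\in[K\cup\{z_{j+1}\}]$. So the sets $[K\cup\{z_j\}]$, $j\ge1$, increase.
Let $G$ be their union.

Consider a \emph{monomial} $\mathfrak m=bz_0^{q_0}\cdots z_M^{q_M}$, where
$0\ne b\in K$ and $q_j\in\Q$. It is moderate, and
\begin{equation}\label{eq:logmon}
\log|\mathfrak m|=c+\sum_{j=0}^M\pm q_jz_{j+1},\qquad c\in K,\quad
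c\preceq\omega .
\end{equation}
By \eqref{eq:chain} and the newness of the $z_j$, no two nonzero terms on the
right are $\asymp$. Hence $\mathfrak m\not\asymp1$ if some $q_j\neq0$. Also
$\mathfrak m\in G$. To see this, add the infinite terms of \eqref{eq:logmon} in
increasing order of magnitude by (G4), and exponentiate by (G3). If $c$ is
finite, multiply by $e^c\in K$ using (G1).

Put $F_{-1}=K$ and $F_j=F_{j-1}\langle z_j\rangle$. We claim that every nonzero
element of $F_j$ is the product of a monomial in $z_0,\dots,z_j$ and an element
of $G\cap F_j$ that is $\asymp1$. By (G1), the claim implies $F_j\subset G$.

Assume the claim for $j-1$. Then $z_j$ is new over $F_{j-1}$, so
Lemma~\ref{lem:prep} applies with $c=0$. Each nonzero $h_i$ in that lemma has
the claimed form, and in particular lies in $G$. By (G2) and (G1), the element
$h_0U(h_1,\dots,h_r)$ has the claimed form too. This proves the claim.

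The claim and \eqref{eq:logmon} show that $F=\bigcup_jF_j$ has the required
properties.

\emph{Step 3. The construction stops at $w=y_M$.}
For each $c\in K$, the element $w-c$ is nonzero and not new. Choose $d_c\in K$
such that $\zeta_c=(w-c)/d_c$ is finite and greater than $1$. If
$|w-c'|\le|w-c|$, then
\[
\zeta_c=\frac{c'-c}{d_c}+\frac{d_{c'}}{d_c}\,\zeta_{c'},
\]
and both coefficients are finite elements of $K$. As $\zeta_c\asymp1$, (G2)
gives $\zeta_c\in[K\cup\{\zeta_{c'}\}]$. So the sets $[K\cup\{\zeta_c\}]$ form
a chain. Let $G$ be their union, and put $F=K\langle w\rangle$.

By Lemma~\ref{lem:prep}, every nonzero element of $F$ has the form
\[
b_0\cdot\zeta_c^{q_0}\,U(b_1\zeta_c^{q_1},\dots,b_r\zeta_c^{q_r})
\]
with $b_j\in K$ and $b_1,\dots,b_r$ finite. The factor following $b_0$ is an
admissible expression in $\zeta_c,b_1,\dots,b_r$. Hence $F$ has the required
properties.

\emph{Step 4. Adjoining exponentials.}
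Let $K'$ be maximal among the log-closed an-fields between $F$ and $G$ whose
nonzero elements are moderate. Suppose that $a\in K'$, $a\preceq\omega$ and
$e^a\notin K'$. Then $e^a$ is new over $K'$. Indeed, if $e^a\asymp b$ with
$0<b\in K'$, then $a-\log b$ is finite, and so $e^a\in K'$.

By Lemma~\ref{lem:prep}, every nonzero element of $K'\langle e^a\rangle$ has
the form $h_0U(h_1,\dots,h_r)$, where each nonzero $h_j$ is
\[
h_j=\pm\exp(\log|b_j|+q_ja),\qquad b_j\in K' .
\]
These exponents belong to $K'\subset G$ and are $\preceq\omega$. By
(G1)--(G3), $K'\langle e^a\rangle\subset G$. The same formula shows that this
field is log-closed and that its nonzero elements are moderate. This
contradicts maximality. So $K'$ is slow. Since $y_j=c_j\pm e^{y_{j+1}}$ and
$y_{j+1}\preceq\omega$, it contains all the $y_j$ and $z_j$.

\emph{Step 5. Conclusion.}
In the case of Step 2, take $z=z_M$ with $M\ge1$ so large that (b) holds. Then
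$1/\rho'(y)=\pm z_0\cdots z_{M-1}$.

In the case of Step 3, take $z=\zeta_c$, where $|w-c|\le|w|$ and
$[K\cup\{\zeta_c\}]$ contains $S$ and $z_0,\dots,z_{M-1}$. Then
$d_c\preceq\omega$ and $1/\rho'(y)=\pm z_0\cdots z_{M-1}d_c$.

In both cases (a)--(c) hold. For $K=\R$ and $y=\omega$ we are in the case of
Step 2, with $z_j=L_j(\omega)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sector}}

\subsection{Generic points}
The class of \emph{slow functions} of $(t,x)\in\R^{1+n}$ is the smallest class
that contains the coordinates and is closed under the following operations:
substitution into subanalytic functions; $h\mapsto\log|h|$, with value $0$
where $h=0$; and $h\mapsto e^h\mathbf 1_{\{|h|\le At\}}$ for $A>0$. Slow
functions are definable.

For $p=(\omega,\xi)$, let $K(p)$ be the set of their values at $p$. It has the
cardinality of $\R$. If a slow field contains the coordinates of $p$, then it
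contains $K(p)$, and $K(p)$ is itself slow.

We define \emph{generic} points by induction on $n$. The point
$(\omega)\in R^1$ is generic. A point $(p,\eta)$ is generic if $p$ is generic,
$0\le\eta\le1$, and $\eta-c$ is not negligible for any $c\in K(p)$. By
Lemma~\ref{lem:coord}, applied first to $K=\R$ and then successively to
$K=K(p)$, the field $K(p)$ is slow at every generic point.

\subsection{Charts depending holomorphically on $t$}

\begin{proposition}\label{prop:charts}
Let $N\in\N$. Suppose that to each generic point $p\in R^{1+n}$ we attach a
definable set $B_p\ni p$, a finite set $S_p$ of slow functions and an integer
$m_p\ge m_0$. Then there are finitely many generic points $p_\nu$ and definable
maps
\[
\Phi_\nu:(T,\infty)\times(0,1)^n\to[0,1]^n,\qquad
J_\nu:(T,\infty)\times(0,1)^n\to[0,\infty)
\]
with the following properties.
\begin{enumerate}
\item[(i)] $(t,\Phi_\nu(t,\lambda))\in B_{p_\nu}$, and
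$h(t,\Phi_\nu(t,\lambda))$ is $m_{p_\nu}$-regular for every $h\in S_{p_\nu}$.
\item[(ii)] $J_\nu$ is a finite product of $m_0$-regular families, each of
which is $O(t)$.
\item[(iii)] There is $C$ such that, for $t>T$ and all bounded Borel functions
$\psi$,
\[
\Big|\int_{[0,1]^n}\psi\,dx-\sum_\nu\int_{(0,1)^n}
\psi(\Phi_\nu(t,\lambda))J_\nu(t,\lambda)\,d\lambda\Big|
\le Ce^{-Nt}\sup|\psi| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n=0$. By o-minimality, every definable set containing $\omega$ contains a
half-line $(T,\infty)$. By Lemmas~\ref{lem:coord} and~\ref{lem:logs}, every
slow function of $t$ is therefore $m$-regular for all $m$. So a single chart
with $J=1$ suffices.

Assume the proposition for $n$, and let data be given at the generic points of
$R^{1+n+1}$. We call the real variables $(t,x,y)$. Fix a generic point
$p\in R^{1+n}$ and put $K=K(p)$.

\emph{Step 1. An interval around each point of the fiber.}
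Let $\eta\in R$ with $0\le\eta\le1$. If $\eta-c$ is negligible for some
$c\in K$, let $I_\eta$ be the open interval with endpoints
$c\pm e^{-(N+1)\omega}$. We call it \emph{short}.

Otherwise $q=(p,\eta)$ is generic. Apply Lemma~\ref{lem:coord} at $q$ to $K$,
$\eta$ and the values of the members of $S_q$. We obtain $\rho$ and a
factorization $1/\rho'(\eta)=a_1\cdots a_r$. Represent the coefficients of
$\rho$ by slow functions of $(t,x)$, so that $\rho$ becomes a slow function of
$(t,x,y)$.

By the definition of $[K\cup\{z\}]$, there are $m'\ge m_q$, a finite set $S'$
of slow functions of $(t,x)$, and a definable set $B$ with $q\in B\subset B_q$,
such that:
\begin{enumerate}
\item[(P1)] Along any family of paths in $B$ on which $\rho$ and the members of
$S'$ are $m'$-regular, the $a_j$ and the members of $S_q$ are $m_q$-regular.
\end{enumerate}
After shrinking $B$, we also have:
\begin{enumerate}
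\item[(P2)] On $B$, the arguments of the logarithms composing $\rho$ are
positive, and
\[
1<\rho\le At,\qquad|a_j|\le At,\qquad a_1\cdots a_r\,\partial_y\rho=1 .
\]
Moreover $\log\rho\ne L_k(t)$ and $\log\rho\ne m'L_k(t)$ for $1\le k\le m'$.
\end{enumerate}
Indeed, all these conditions hold at $q$. For the last two, note that
$\rho(q)\notin K$, whereas $L_{k-1}(\omega)$ and its powers lie in $K$.

The set $\{y\in R:0\le y\le1,\ (p,y)\in B\}$ contains $\eta$. It is a finite
union of points and intervals with endpoints in $\dcl(p)$. By
Lemma~\ref{lem:approx}, these endpoints differ negligibly from elements of $K$,
so their distances from $\eta$ are not negligible. Since $e^{-M\omega}\in K$
for all $M\in\N$, the set contains an interval $[\alpha,\beta]$ with
$\alpha<\eta<\beta$ and $\alpha,\beta\in K$. Put $I_\eta=(\alpha,\beta)$ and
call it \emph{long}.

\emph{Step 2. Data on the base.}
The intervals $I_\eta$ have endpoints in $K$, so by (D3) finitely many of them
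cover $[0,1]\subset R$. Hence there are
\[
0=b_0<b_1<\dots<b_l=1,\qquad b_j\in K,
\]
such that each $[b_{j-1},b_j]$ lies in the closure of some $I_\eta$. Choose one
such $I_\eta$ for each $j$, and call $j$ short or long accordingly. A long $j$
comes with the objects $q,\rho,a_1,\dots,a_r,m',S',B$ of Step 1. Represent the
$b_j$ by slow functions of $(t,x)$.

Let $B'_p$ be the set of $(t,x)$ at which
\begin{itemize}
\item $0=b_0<\dots<b_l=1$;
\item $b_j-b_{j-1}\le2e^{-(N+1)t}$ for every short $j$;
\item $\{(t,x)\}\times[b_{j-1},b_j]\subset B$ for every long $j$.
\end{itemize}
This set is definable and contains $p$. Let $S'_p$ consist, for all long $j$,
of the members of $S'$ and the slow functions
\[
\rho_0=\rho(t,x,b_{j-1}),\qquad\rho_1=\rho(t,x,b_j),\qquad
\log(\rho_1/\rho_0).
\]
Let $m'_p\ge m_0$ be an upper bound for the integers $m'$.

\emph{Step 3. The charts.}
Apply the induction hypothesis to the data $(B'_p,S'_p,m'_p)$. Let $(\Phi,J)$
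be one of the resulting charts, attached to the point $p$. Let $j$ be long, and
evaluate all functions of $(t,x)$ at $x=\Phi(t,\lambda)$.

By (P2), $\rho$ is a strictly monotone $C^1$ function of $y\in[b_{j-1},b_j]$.
Define $Y(t,\lambda,\mu)$ in this interval by
\[
\rho(t,\Phi,Y)=\rho_0^{1-\mu}\rho_1^\mu,\qquad0<\mu<1 .
\]
The hypothesis of Lemma~\ref{lem:interp} holds by (P2) and the intermediate
value theorem. So $\rho(t,\Phi,Y)$ is $m'$-regular. The family of paths
$(t,\Phi,Y)$ lies in $B\subset B_q$. Hence (P1) shows that the chart $(\Phi,Y)$
satisfies (i) with the point $q$, and that the $a_i$ are $m_q$-regular along
it. Furthermore,
\[
\partial_\mu Y=\rho\cdot\log(\rho_1/\rho_0)\cdot a_1\cdots a_r>0 .
\]
Each factor is $m_0$-regular and $O(t)$. So $J\,\partial_\mu Y$ satisfies (ii).

To prove (iii), apply the induction hypothesis to the function
$x\mapsto\int_0^1\psi(x,y)\,dy$. Over each chart of the base, substitute $y=Y$
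in the long intervals and discard the short ones. Since $J=O(t^A)$, the
discarded part is $O(t^Ae^{-(N+1)t})\sup|\psi|$. This completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sector}}
Let $p$ be generic. By Lemma~\ref{lem:approx} there is a slow function $h_p$
such that $g(p)-h_p(p)$ is negligible. Apply Proposition~\ref{prop:charts} with
\[
B_p=\{(t,x):|g-h_p|\le e^{-(N+1)t}\},\qquad S_p=\{h_p\},\qquad m_p=m_0 .
\]
Put
\[
\widetilde V(t)=\sum_\nu\int_{(0,1)^n}
h_{p_\nu}(t,\Phi_\nu(t,\lambda))\,J_\nu(t,\lambda)\,d\lambda .
\]
Property (iii) with $\psi=g(t,\cdot)$ and the bound $J_\nu=O(t^A)$ give
$V-\widetilde V=O(e^{-Nt})$.

Each integrand is a finite product of $m_0$-regular families that are $O(t)$.
By Lemma~\ref{lem:basic}(i), it extends holomorphically to a sector
$\Sigma(\theta,T)$ and is bounded there by $|t|^A$, with $T$ and $A$
independent of $\lambda$. The extension is a Borel function of $\lambda$.
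Indeed, its Taylor coefficients at a real point are limits of difference
quotients, and any other point is reached by a finite chain of discs. Hence
$\widetilde V$ is holomorphic and of polynomial growth in the sector. \qed

\subsection{Proof of Theorem \ref{thm:main}}
After an affine change of variables, $\varphi$ is supported in $[0,1]^n$. Put
\[
V(t)=\int_{\{|f|\ge e^{-t}\}}\varphi\,dx .
\]
This function vanishes for $t$ sufficiently negative. By Fubini's theorem,
\[
Z_f(\varphi)(s)=s\int_{-\infty}^\infty e^{-st}V(t)\,dt,\qquad\re s>0 .
\]
Take $\widetilde V$ and $T$ from Theorem~\ref{thm:sector}, and fix $T_1>T$.
Then
\begin{equation}\label{eq:split}
\frac{Z_f(\varphi)(s)}s=e^{-sT_1}W(s)+W_1(s),\qquad
W(s)=\int_0^\infty e^{-sr}\widetilde V(T_1+r)\,dr,
\end{equation}
where $W_1$ is holomorphic for $\re s>-N$. The path of integration in $W$ can
be turned to any ray $\arg r=\vartheta$ with $|\vartheta|<\theta$. This
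continues $W$ holomorphically to $|\arg s|<\pi/2+\theta$.

Thus $Z_f(\varphi)$ extends to
\[
\{s\neq 0:\re s>-N,\ |\arg s|<\pi/2+\theta\}.
\]
These domains are connected and increase to $\C\setminus(-\infty,0]$ as
$N\to\infty$ and $\theta\to\pi/2$. Since \eqref{eq:Z} itself is holomorphic for
$\re s>-c_0(f,\varphi)$, the theorem follows. \qed

\subsection{Proof of Corollary \ref{cor:local}}
Using $e^{-1/x}$, construct finitely many definable smooth cut-off functions
$\chi_j$, each supported in a neighborhood of type (a) or (b), whose sum is $1$
near the zeros of $f$ in the support of $\varphi$. The amplitude
$(1-\sum\chi_j)\varphi$ contributes an entire function. Each
$Z_f(\chi_j\varphi)$ is holomorphic on $\C\setminus(-\infty,0]$, by
Theorem~\ref{thm:main} in case (a) and by \cite{Ati70,BeG69} in case (b). We
conclude as in the last sentence of the preceding proof. \qed

\section{Proof of Theorem \ref{thm:osc}}

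\subsection{Sublevel sets}
Use \eqref{eq:split} with $N+1$ in place of $N$, and with $\theta$ so large
that $\arg(-N+i)<\pi/2+\theta$. Turning the ray of integration shows that
$W(s)=O(1/|s|)$ for $|s|\ge1/2$ and $|\arg s|\le\arg(-N+i)$.

For $t\ge T_1+1$, Laplace inversion expresses $\widetilde V(t)$ as the integral
of $e^{s(t-T_1)}W(s)/2\pi i$ over the line $\re s=1/2$. By Jordan's lemma, this
line can be replaced by $\mathcal L_N$ together with the two rays that start at
$-N\pm i$ and point away from the origin. The rays contribute $O(e^{-Nt})$.

The integral of $e^{st}W_1(s)$ over $\mathcal L_N$ equals its integral over the
segment $[-N-i,-N+i]$, so it is also $O(e^{-Nt})$. Setting $r=e^{-t}$ proves
(i).

\subsection{Oscillatory integrals}
We first show that $|\nabla f|\ge C^{-1}|f|$ on the support of $\varphi$.
Consider the subset of the support where $|\nabla f|<|f|$. If $|f|$ were not
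bounded below on it, curve selection would give a $C^1$ curve of finite length
in this subset along which $f\to0$. This is impossible, because $\log|f|$ has
derivative at most $1$ in absolute value with respect to arc length. Where
$|f|$ is bounded below, so is $|\nabla f|$, by compactness and the hypothesis
on critical values. This proves the inequality.

Let $\chi\in C_0^\infty(\R)$ equal $1$ near $0$, and put
$\psi(r)=e^{i\tau r}\chi(\tau^{1/4}r)$. On the support of
$(1-\chi(\tau^{1/4}f))\varphi$ we have $|\nabla f|\ge C^{-1}\tau^{-1/4}$. Each
integration by parts there gains a factor $\tau^{-1/2}$. Hence
\[
\int(e^{i\tau f}-1)\varphi\,dx=\int(\psi(f)-1)\varphi\,dx+O(\tau^{-\infty}).
\]
The part of the last integral over $\{f>0\}$ equals
\[
\int_0^\infty\psi'(r)\Big(\int_{\{f\ge r\}}\varphi\,dx\Big)dr .
\]
Insert (i) for the amplitude $\varphi\mathbf 1_{\{f>0\}}$, with $N'=4N+4$ in
place of $N$. The error is $O(\tau\cdot\tau^{-N'/4})=O(\tau^{-N})$.

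We now use the classical formula
\[
\int_0^\infty e^{i\lambda r}r^{-s}\chi(r)\,dr
=\Gamma(1-s)(-i\lambda)^{s-1}+O(\lambda^{-\infty})\qquad(\lambda\to+\infty),
\]
which holds locally uniformly for $\re s<1$. After rescaling $r$, it gives with
$\lambda=\tau^{3/4}$
\[
\int_0^\infty\psi'(r)r^{-s}\,dr
=s\,\Gamma(-s)\,\tau^se^{-i\pi s/2}+O(\tau^{-\infty})
\]
uniformly on $\mathcal L_{N'}$. This yields the term containing $Z_+$. The part
over $\{f<0\}$ is treated in the same way. Finally, shortening
$\mathcal L_{N'}$ to $\mathcal L_N$ changes the result by $O(\tau^{-N})$. \qed

\section{Proof of Theorem \ref{thm:opt}}

\subsection{Reduction to one variable}
In both parts $f=y^2+\varepsilon(x)^2$, where $\varepsilon$ is even and
positive for $x\ne0$, and $\varphi=\psi(x)$ near the origin with $\psi$ even.
In (i), $\varepsilon=w^{-w}$ is $O(|x|^N)$ for every $N$, and each of its
derivatives is bounded by $\varepsilon$ times a power of $1/|x|$. So
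$\varepsilon$ is smooth and flat at $0$.

Choose $r$ such that $\varepsilon\le1/4$ on $[0,r]$. Since $f$ vanishes only at
the origin, replacing $\varphi$ by the restriction of $\psi(x)$ to
$[-r,r]\times[-1,1]$ changes $Z_f(\varphi)$ by an entire function.

For $0<\varepsilon\le1/4$ we have
\[
\int_{-1}^1(y^2+\varepsilon^2)^s\,dy
=Q(s)\varepsilon^{2s+1}+\sum_{k=0}^\infty\binom sk\frac{2\varepsilon^{2k}}{2s-2k+1},
\]
where $Q(s)=\sqrt\pi\,\Gamma(-s-\frac12)/\Gamma(-s)$. For $\re s<-1/2$ this
follows by subtracting the integral over $|y|>1$ from the integral over $\R$.
It holds in general by analytic continuation. Integrating in $x$ gives
\begin{equation}\label{eq:red}
Z_f(\varphi)(s)=2Q(s)H(2s+1)+M(s),\qquad
H(\zeta)=\int_0^r\varepsilon(x)^\zeta\psi(x)\,dx ,
\end{equation}
where $M$ is meromorphic on $\C$ with only real poles. The zeros and poles of
$Q$ are also real.

In (ii) we may take $r=1/2$, and
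\begin{equation}\label{eq:cos}
H(\zeta)=\int_2^\infty e^{-(\zeta+1)t}\cos t\,dt .
\end{equation}
This function has poles at $\zeta=-1\pm i$, which proves (ii).

\subsection{The natural boundary}
In (i), holomorphy off the slit follows from Corollary~\ref{cor:local} and the
inequality $f\ge y^2$. By \eqref{eq:red} and complex conjugation, it remains to
show that $H$ has no holomorphic continuation from the upper half-plane across
any point $\zeta_0<0$.

Choose $r$ with $w(r)=2$. Since $x=1/(e^w-1)$,
\[
H(\zeta)=\int_2^\infty\frac{e^{-\zeta w\log w}}{4\sinh^2(w/2)}\,dw .
\]
Let $H_1(\zeta)$ be the same integral taken along the segment from $2$ to
$e^{-3\pi i/4}$ and then along the ray $\arg w=-3\pi/4$. It is holomorphic for
$\pi/4<\arg\zeta<5\pi/4$.

For $\pi/4<\arg\zeta<\pi/2$ we move the first path to the second, using arcs of
the circles $|w|=(2j+1)\pi$. We cross the double poles $w_j=-2\pi ij$,
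$j\ge1$, and obtain
\[
H(\zeta)=H_1(\zeta)+2\pi i\,\zeta D(\zeta),\qquad
D(\zeta)=\sum_{j=1}^\infty a_je^{\lambda_j\zeta},
\]
where
\[
a_j=1+\log w_j,\qquad\lambda_j=\pi^2j+2\pi ij\log(2\pi j).
\]
The series converges locally uniformly for $\im\zeta>0$. So it suffices to show
that $D$ does not continue to a disc centered at $\zeta_0$. We use the
classical argument for gap theorems of Fabry--P\'olya type.

Note that $|a_j|\ge1$ and that $|\lambda_j|/j$ increases to infinity. Put
\[
E_k(X)=\Big(1+\frac X{\lambda_k}\Big)\prod_{j\ne k}\Big(1-\frac{X^2}{\lambda_j^2}\Big).
\]
Then $E_k(\lambda_j)=0$ for $j\ne k$. The monotonicity of $|\lambda_j|/j$ gives
\[
|E_k(\lambda_k)|\ge2\prod_{j\ne k}\Big|1-\frac{k^2}{j^2}\Big|=1 .
\]
The Taylor coefficients of every $E_k$ are dominated by those of the function
$(1+X/|\lambda_1|)\prod_j(1+X^2/|\lambda_j|^2)$, which has exponential type
zero. By Cauchy's estimates, the operators $E_k(d/d\zeta)$ therefore act
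continuously on the holomorphic functions on any open set, with local bounds
independent of $k$. In the upper half-plane,
\[
E_k(d/d\zeta)D=a_kE_k(\lambda_k)e^{\lambda_k\zeta}.
\]
If $D$ continued to a disc centered at $\zeta_0$, this identity would hold on
the disc, and its left side would be bounded in $k$ at each point. But the
right side tends to infinity with $k$ when $\im\zeta<0$. This contradiction
proves (i). \qed

\appendix
\section{Definable functions}

\subsection{Definitions}
Consider the smallest collection of subsets of the spaces $\R^n$ that contains
the semialgebraic sets and the graphs of restrictions of real analytic
functions to compact boxes inside their domains, and that is closed under
finite unions, complements, products and coordinate projections. Its members
are the (globally) \emph{subanalytic} sets. If the graph of $\exp:\R\to\R$ is
added to the generators, one obtains the \emph{definable} sets. A function is
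subanalytic, or definable, if its graph is.

\subsection{Quoted theorems}
\begin{enumerate}
\item[(D1)] (\cite{DrM94,DMM94}) The structure $\Ran$ is o-minimal: every
definable subset of $\R$ is a finite union of points and intervals. Every
definable function is given, on each of finitely many definable pieces, by a
composition of subanalytic functions, $\exp$ and $\log$.

\item[(D2)] (\cite{Par94,LiR97}) Let $h(x,y)$ be subanalytic on
$\R^k\times\R$. There is a finite partition of $\R^{k+1}$ into subanalytic sets
with the following property. On each piece that is not contained in the graph
of a subanalytic function of $x$, either $h=0$ or
\[
h=h_0\,U(h_1,\dots,h_r),\qquad h_j=b_j(x)|y-c(x)|^{q_j}.
\]
Here $b_j$ and $c$ are subanalytic, $y\ne c(x)$, $q_j\in\Q$, and
$(h_1,\dots,h_r)$ stays in a compact set near which $U$ is real analytic and
has no zeros.
\end{enumerate}
We also use standard consequences of o-minimality \cite{Dri98}: definable sets
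are Borel, curve selection holds, and bounded definable curves are piecewise
$C^1$ and of finite length.

\subsection{The elementary extension}
Let $R$ be an $|\R|^+$-saturated elementary extension of $\Ran$. It is an
ordered field containing $\R$, to which every definable set and function
extends, and in which the same first-order statements hold. In this paper,
``definable'' and ``subanalytic'' always refer to sets and functions over $\R$
and to their extensions.

By o-minimality, the fiber in $R$ of a definable set over a point $p$ is a
finite union of points and intervals, whose endpoints in $R$ are values of
definable functions at $p$. Saturation provides the element $\omega$ and the
following form of compactness.
\begin{enumerate}
\item[(D3)] If $\{y\in R:0\le y\le1\}$ is covered by at most $|\R|$ intervals
of $R$, then it is covered by finitely many of them.
\end{enumerate}

\end{document}
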